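\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cob}{\mathcal Cob_3^{\bullet}}
\newcommand{\tb}{\bar\theta}
\newcommand{\ext}{{\textstyle\bigwedge^{\!*}}}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\ep}{\hfill\rule{2.5mm}{2.5mm}\medskip}
\newcommand{\head}[1]{\medskip\begin{center}{\large\sc #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf The Equivalence of the Hennings and Frohman-Nicas\\[3pt]
TQFT's via Linking Matrices}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
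Kerler showed that the Hennings TQFT of the Hopf algebra $\N=\Z/2\ltimes\ext\R^2$ is
$\SL(2,\R)$-equivariantly isomorphic to the TQFT that Frohman and Nicas build from
$U(1)$-representation varieties. We give a short proof that treats all cobordisms at once.
On a surgery tangle with linking matrix $L$ the first theory multiplies by the Gaussian
$\exp(\sum L_{jk}\tb_j\theta_k)$, and the second applies the shear $b\mapsto b+La$ to
homology. If $\theta_k$ inserts $a_k$ and $\tb_k$ removes $b_k$, the Gaussian becomes the
shear. The same substitution matches the two $\SL(2,\R)$-actions. Neither generators of
mapping class groups nor invariance under handle slides enter the argument.\footnote{2020
Mathematics Subject Classification: Primary 57R56; Secondary 57K16, 16T05.}
}

\begin{center}
{\large\sc Contents}\\[4pt]
\parbox{11cm}{
1. Introduction\dotfill\pageref{S1}\\
2. Cobordisms, Tangles and Homology\dotfill\pageref{S2}\\
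3. The Frohman-Nicas TQFT of a Tangle\dotfill\pageref{S3}\\
4. The Algebra $\N$ and the Hennings Rules\dotfill\pageref{S4}\\
5. The Hennings TQFT of a Tangle\dotfill\pageref{S5}\\
6. Equivalence of the Two Theories\dotfill\pageref{S6}\\
7. The Hard-Lefschetz Action\dotfill\pageref{S7}\\
8. Examples\dotfill\pageref{S8}}
\end{center}

\head{1. Introduction}\label{S1}

The Alexander polynomial can be recovered from two topological quantum field theories of
very different origin. The functor $\V^{FN}$ of Frohman and Nicas \cite{FN} is classical. It
assigns to a surface the cohomology of its $U(1)$-representation variety, and to a cobordism
the correspondence formed by the representations that extend over it. The functor $\V_\N$
comes from quantum topology. It is computed by decorating a surgery diagram with elements of
an 8-dimensional Hopf algebra $\N$, following Hennings \cite{Hen} and Kauffman and Radford
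\cite{KR}. Kerler discovered that its real form $\V_\N^{(2)}$ agrees with $\V^{FN}$.

\begin{theorem}[{\cite[Theorem 1]{Ker}}]\label{thm-main}
Both $\V_\N^{(2)}$ and $\V^{FN}$ are non-semisimple, $\Z/2$-projective functors from the
category $\Cob$ of relative cobordisms between surfaces with one boundary circle to real
$\SL(2,\R)$-modules. As such they are related by a natural isomorphism
$$\xi:\ \V_\N^{(2)}\ \stackrel{\cong}{\longrightarrow}\ \V^{FN}.$$
Here $\SL(2,\R)$ acts on the left through automorphisms of $\N$, and on the right by the
Hard-Lefschetz action.
\end{theorem}

The proof in \cite{Ker} first establishes that both sides are equivariant TQFT's. It then
uses Heegaard splittings, and a generating set of the mapping class groups together with its
tangles, to reduce the comparison to five families of cobordisms. These are checked against
a map $\xi$ that is given by a table and a sign function. The functor $\V^{FN}$ has since
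been obtained from Reidemeister torsion \cite{FM}, from bordered Floer homology
\cite{HLW,MR}, and from configuration spaces \cite{And}. We know of no other proof of its
equivalence with $\V_\N^{(2)}$.

In this article we evaluate both theories directly on a surgery tangle for an arbitrary
cobordism $\Sigma_g\to\Sigma_h$. If the tangle has $n$ components and linking matrix $L$, the
results are, up to a power of $i$, the two rows of the diagram
\begin{equation}\label{eq-diagram}
\begin{array}{ccccccc}
\N_0^{\otimes g}&\hookrightarrow&\N_0^{\otimes n}&\xrightarrow{\ \exp Q_L\ }&
\N_0^{\otimes n}&\xrightarrow{\ \int\ }&\N_0^{\otimes h}\\[3pt]
\downarrow\xi&&\downarrow\xi&&\downarrow\xi&&\downarrow\xi\\[3pt]
\ext H_1(\Sigma_g)&\xrightarrow{\wedge\, b_{I^c}}&\ext H_1(\Sigma_n)&
\xrightarrow{\quad t_L\quad}&\ext H_1(\Sigma_n)&\xrightarrow{\ \pi\ }&\ext H_1(\Sigma_h).
\end{array}
\end{equation}
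Here $\N_0=\ext\langle\theta,\tb\rangle$, $Q_L=\sum L_{jk}\tb_j\theta_k$, and $t_L$ is the
shear $b_j\mapsto b_j+\sum L_{jk}a_k$. The outer arrows only add or delete variables. We
define $\xi$ by letting $\theta_k$ insert $a_k$ and $\tb_k$ remove $b_k$. Then $Q_L$ becomes
the infinitesimal generator of $t_L$, and the diagram commutes up to sign.

The comparison is made before either side is known to be a TQFT, so each side can supply
what is harder to see on the other. Topological invariance is evident for $\V^{FN}$, while
the composition law and equivariance are evident for $\V_\N$. We import only the two general
facts needed to set up any Hennings theory. These are the surgery presentation of cobordisms
(Theorem~\ref{thm-surg}) and the consistency of the decoration rules
(Theorem~\ref{thm-rules}). From \cite{Ker} we take only definitions.

The ingredients have a history. Gaussians of linking matrices are familiar from abelian
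quantum invariants \cite{MOO}. Free fermions have been related to the Alexander polynomial
in \cite{KS} and to the order of $H_1$ in \cite{RW}, and link and 3-manifold invariants of
symplectic fermions are computed in \cite{BGR}. For closed manifolds our formula for $\V_\N$
is the determinant found in \cite[Section 8]{Ker}. The computation of $\V^{FN}$ from a
presentation of $H_1$ is an instance of Lescop's Alexander function \cite{Les}, as used by
Florens and Massuyeau \cite{FM}. The map $\xi$ coincides with Kerler's. Our description of
it is the standard exchange of creation and annihilation operators in a fermionic Fock
space, see \cite{Ber,How}.

Section~2 computes the homology of a cobordism from its tangle, and Section~3 derives the
lower row of (\ref{eq-diagram}). Section~4 defines $\V_\N$, and Section~5 derives the upper
row. The rows are compared in Section~6 and the group actions in Section~7. Section~8
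recovers the formulae of \cite{Ker} as special cases.

\head{2. Cobordisms, Tangles and Homology}\label{S2}

The objects of $\Cob$ are model surfaces $\Sigma_g$ of genus $g\geq0$ with one boundary
circle and standard homology basis $a_1,b_1,\dots,a_g,b_g$. The morphisms are compact,
connected, oriented relative cobordisms. A {\em $\Z/2$-projective} functor assigns to a
cobordism a linear map up to sign, and naturality is understood up to sign as well. A sign
$\pm$ in a formula never depends on the vector to which the formula is applied.

A cobordism $M$ is {\em rationally homologically trivial} (r.h.t.) if
$H_1(\partial M,\R)\to H_1(M,\R)$ is onto. The modified composition law of a
{\em non-semisimple} theory differs from the usual one only for disconnected surfaces. On
$\Cob$ the term thus refers to a functor that vanishes on cobordisms that are not r.h.t.

An {\em admissible tangle} $T:g\to h$ is a blackboard framed tangle in $D^2\times[0,1]$ with
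$g$ pairs of adjacent endpoints at the top and $h$ pairs at the bottom. It consists of
circles, of {\em top arcs} and {\em bottom arcs} joining the two points of a pair, and of
{\em through pairs} of strands joining a top pair to a bottom pair. Let $C^\pm:1\to1$ be the
two clasps, of opposite handedness, of a top arc with a bottom arc. A {\em $\sigma$-move}
inserts $P=C^-\circ C^+$ at a top pair of $T$.

\begin{theorem}[\cite{KerB}, see also {\cite[Section 3]{KerT}}]\label{thm-surg}
Surgery assigns to every admissible tangle $T:g\to h$ a cobordism
$M_T:\Sigma_g\to\Sigma_h$, which is unchanged by isotopies and $\sigma$-moves. Stacking of
tangles corresponds to composition, and every morphism of $\Cob$ is of the form $M_T$.
\end{theorem}

Through pairs can be eliminated by $\sigma$-moves, and we call $T$ {\em reduced} if it has
none. In this case $M_T$ is constructed as follows. Attach a 1-handle to the cylinder at each
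top pair and close the top arc through it. Bore a tunnel along each bottom arc. Then do
surgery on the remaining link.

Number the components of a reduced tangle by $1,\dots,n$ so that the top arcs are, in order,
$I=\{1,\dots,g\}$ and the bottom arcs are $O=\{n-h+1,\dots,n\}$. Orient each arc to point
downward at its left endpoint, and orient the circles arbitrarily. Put $s(p)=1$ if the
strand points downward at $p$, and $s(p)=-1$ if it points upward. A crossing has {\em type}
$\varepsilon=1$ if its overpass joins the upper left to the lower right, and
$\varepsilon=-1$ otherwise. Its {\em sign} is $\varepsilon s(p)s(q)$, where $p$ and $q$ are
nearby points on the two strands. All linking numbers are computed with this sign.

Let $L_{jk}$ be the sum of the signs of the crossings of component $j$ over component $k$.
This is the linking matrix of the framed link obtained by closing all arcs. Hence it is
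symmetric and invariant under isotopy.

On the $k$-th handle or tunnel the standard curve $a$ is the positive meridian $a_k$ of
component $k$. The standard curve $b$ follows the framing along the handle or tunnel, against
the orientation of the component, and closes up between the two endpoints.

Let $H=H_1(\Sigma_n,\Z)$. For $A\subset\{1,\dots,n\}$ let $A^c$ be the complement, and let
$H_A$ be the span of the $a_k,b_k$ with $k\in A$. We identify $H_1(\Sigma_g)=H_I$ and
$H_1(\Sigma_h)=H_O$, and define an automorphism of $H$ by
\begin{equation}\label{eq-shear}
t_La_j=a_j,\qquad t_Lb_j=b_j+\sum_kL_{jk}a_k .
\end{equation}

\begin{lemma}\label{lm-hom}
For a reduced tangle $T$ we have
$$H_1(M_T,\Z)=H\big/\big\langle\,t_Lb_k\ (k\notin I),\ \ b_k\ (k\notin O)\,\big\rangle .$$
The incoming surface maps to this group by $t_L|_{H_I}$, and the outgoing surface by the
inclusion of $H_O$.
\end{lemma}

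\pf Let $X$ be the exterior of the surgery link. Then $H_1(X)$ is free on the meridians
$a_1,\dots,a_n$ and the incoming curves $b_k^{in}$, $k\in I$. The longitude of component $k$
is $\lambda_k=\sum_lL_{kl}a_l-b_k^{in}$, where we set $b_k^{in}=0$ for $k\notin I$.

Map $H$ to $H_1(X)$ by $a_k\mapsto a_k$ and $b_k\mapsto-\lambda_k$. Then
$t_Lb_k\mapsto b_k^{in}$. Since the $a_k$ and $t_Lb_k$ form a basis of $H$, this gives
$H_1(X)=H/\langle t_Lb_k:k\notin I\rangle$. For $k\notin O$ surgery kills $\lambda_k$, and for
$k\in O$ the class $-\lambda_k$ is the outgoing curve $b$. \ep

As a check on the orientations, take $T=P$, where $L_{12}=-L_{23}=\pm1$. The lemma gives
$a_1=a_3$ and $t_Lb_1=b_3$, as it must for the identity cobordism.

\head{3. The Frohman-Nicas TQFT of a Tangle}\label{S3}

The representation variety $J(X)=\mathrm{Hom}(H_1(X),U(1))$ of a compact, connected manifold
is a compact abelian Lie group. A class in $H_1(X)$ is a character of $J(X)$, and we identify
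it with the pullback of the normalized angle form of $U(1)$. The algebra of invariant forms
is then $\ext H_1(X)$, where exterior algebras are always taken over $\R$. In particular,
$$\V^{FN}(\Sigma_g)=H^*(J(\Sigma_g),\R)=\ext H_1(\Sigma_g).$$

A cobordism $M:\Sigma_g\to\Sigma_h$ gives a cycle
$(j_{in},j_{out}):J(M)\to J(\Sigma_g)\times J(\Sigma_h)$. By definition \cite{FN},
$\V^{FN}(M)$ is the linear map associated to this cycle by Poincar\'e duality:
\begin{equation}\label{eq-FN}
\int_{J(\Sigma_h)}\beta\wedge\V^{FN}(M)\alpha\;=\;\int_{J(M)}j_{out}^*\beta\wedge j_{in}^*\alpha .
\end{equation}
Its sign depends on the choice of a translation invariant orientation of $J(M)$. If $M$ is
not r.h.t., the integrand on the right lies in the exterior algebra of a proper subspace of
$H_1(M,\R)$, so that $\V^{FN}(M)=0$.

The order of factors in (\ref{eq-FN}) gives the conventions of \cite[Section 3]{Ker}. Namely,
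a mapping class acts through homology, a 1-handle with meridian $a_{g+1}$ acts by
$\alpha\mapsto\alpha\wedge a_{g+1}$, and a 2-handle along $b_{g+1}$ by
$\alpha\wedge a_{g+1}\mapsto\alpha$.

Write $a_A$ and $b_A$ for the ordered wedge products of the $a_k$ and of the $b_k$ with
$k\in A$. Extend $t_L$ to an algebra automorphism of $\ext H$. Let $\pi:\ext H\to\ext H_O$
send $\gamma\wedge a_{O^c}$ to $\gamma$ for $\gamma\in\ext H_O$, and all monomials not of this
form to zero.

\begin{propos}\label{pp-FN}
For a reduced tangle $T$ we have
$\ \V^{FN}(M_T)\,\alpha=\pm\,\pi\, t_L(\alpha\wedge b_{I^c})$.
\end{propos}

\pf Let $r_1,\dots,r_m$ be the $m=2n-g-h$ relations of Lemma~\ref{lm-hom}. They define a
homomorphism $J(\Sigma_n)\to U(1)^m$ with kernel $J(M_T)$. We claim that
$$\int_{J(M_T)}\beta\wedge t_L\alpha
=\pm\int_{J(\Sigma_n)}\beta\wedge t_L\alpha\wedge r_1\wedge\dots\wedge r_m .$$
If the $r_l$ are linearly independent, the homomorphism is a fibration and this is Fubini's
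theorem. If they are dependent, the right side is zero and $\dim H_1(M_T,\R)>g+h$. The image
of $H_1(\partial M_T,\R)$ has dimension $g+h$ by Poincar\'e-Lefschetz duality. So $M_T$ is not
r.h.t., and the left side is zero too.

By the form of the relations, the right side equals
$$\pm\int_{J(\Sigma_n)}\beta\wedge t_L(\alpha\wedge b_{I^c})\wedge b_{O^c}
=\pm\int_{J(\Sigma_h)}\beta\wedge\pi\,t_L(\alpha\wedge b_{I^c}).$$
Now compare with (\ref{eq-FN}). \ep

\head{4. The Algebra $\N$ and the Hennings Rules}\label{S4}

This section collects the definitions of \cite[Sections 5--7]{Ker}. Let $\E$ be the real
plane with basis $\theta,\tb$, let $\N_0=\ext\E$, and put $\rho=\tb\theta$. The Hopf algebra
$\N=\N_0\oplus K\N_0$ has a group-like generator $K$, and for $w\in\E$
$$K^2=1,\qquad Kw=-wK,\qquad \Delta(w)=w\otimes1+K\otimes w,\qquad S(w)=-Kw .$$
The group $\SL(2,\R)$ acts through $\E$ and fixes $K$. Let $\mu_0\in\N^*$ be the coefficient
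of $\rho$ in the monomial basis. The normalized integral is $\mu=i\mu_0$, for which we extend
scalars to $\mathbb C$. The $R$-matrix is
$$\cR=(1\otimes1+\theta\otimes K\tb)\,\cZ,\qquad
\cZ=\tfrac12(1\otimes1+K\otimes1+1\otimes K-K\otimes K).$$
The element $\cZ$ is symmetric and $\cZ^2=1$. With $w_{(1)}=w\otimes1$ and
$w_{(2)}=K\otimes w$ we have
\begin{equation}\label{eq-Z}
\cZ\,w_{(1)}=(w\otimes K)\,\cZ,\qquad \cZ\,w_{(2)}=(1\otimes w)\,\cZ,
\end{equation}
and therefore
\begin{equation}\label{eq-R}
\cR=\cZ\,(1-\tb_{(2)}\theta_{(1)}),\qquad \cR^{-1}=(1+\tb_{(2)}\theta_{(1)})\,\cZ .
\end{equation}

The ribbon axioms can be read off from this. By (\ref{eq-Z}), $\cZ$ is itself an $R$-matrix.
The factor $\exp(-\tb_{(2)}\theta_{(1)})$ commutes with $\Delta(\N)$, and it is multiplicative
under the coproduct in each leg since $\Delta(w)=w_{(1)}+w_{(2)}$. The Drinfel'd element is
$u=K(1+\rho)=S(u)$, so $K$ is a balancing element. Finally, $\N$ is unimodular, with two-sided
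integral $(1+K)\rho$.

The diagram of an admissible tangle $T:g\to h$ is evaluated by three rules.
\begin{enumerate}
\item Flatten every crossing. Place $\cR$ on the two strands just above it if its type is
$-1$, and $\cR^{-1}$ just below it if its type is $1$.
\item Decorations slide through flat crossings, and $y$ above $x$ merges to $xy$. Carrying
$x$ counterclockwise around an extremum turns it into $S(x)$. Straighten the flat curves,
inserting $K$ for each curl removed.
\item A circle with $y$ on its right gives the factor $\mu(y)$. A bottom arc with $y$ on its
left gives the vector $y$. A top arc with $y$ on its right gives the form
$x\mapsto\mu(S(x)y)$. A through pair with $y$ on its left and $z$ on its right strand gives
the map $x\mapsto yxS(z)$, followed by $x\mapsto KS(x)$ if the strands cross at the bottom.
\end{enumerate}

\begin{theorem}[\cite{Hen,KR,KerG}]\label{thm-rules}
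As for every unimodular ribbon Hopf algebra, the rules give a well defined map
$\V^\#(T):\N^{\otimes g}\to\N^{\otimes h}$. It is invariant under isotopies of $T$, and
stacking of tangles corresponds to composition of maps.
\end{theorem}

The TQFT is defined on the tensor powers of the image of $\Pi=\V^\#(P)$. The clasp $C^\pm$
carries the element
$$(\cR_{21}\cR)^{\pm1}=1\otimes1\pm(K\tb\otimes\theta+\theta K\otimes\tb)-\rho\otimes\rho .$$
Hence $\V^\#(C^\pm)$ takes values in $\N_0$ and maps $1\mapsto-i\rho$, $w\mapsto\mp iw$,
$\rho\mapsto i$. It follows that $\Pi$ is a projection onto $\N_0$. Thus $\V_\N(T)$ is the
restriction of $\V^\#(T)$ to $\N_0^{\otimes g}$, and it is unchanged by $\sigma$-moves.

Let $c(T)$ be the number of top arcs and circles of $T$. It is additive under stacking, and
$c(P)=2$. The theory $\V_\N^{(2)}$ is the restriction of $\V_\N$ to {\em even} tangles, that
is, those with even $c(T)$.\footnote{In \cite{Ker} the parity is introduced as the nullity
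plus the signature of the linking matrix of a link, which is obtained by stacking $T$ with
certain even tangles. Modulo 2 this is the number of components of that link, and hence
$c(T)$.} Every cobordism has an even presentation, because a distant 1-framed unknot changes
the parity of $T$ but not $M_T$.

\head{5. The Hennings TQFT of a Tangle}\label{S5}

We identify $\N_0^{\otimes n}$ with the exterior algebra on
$\theta_1,\tb_1,\dots,\theta_n,\tb_n$, by writing the $k$-th tensor factor in the variables
$\theta_k,\tb_k$ and multiplying the factors in order. Put
$$Q_L=\sum_{j,k}L_{jk}\,\tb_j\theta_k .$$

Consider first a {\em string link} $B:n\to n$. This is a tangle of $2n$ strands, each of which
ends directly below its starting point. Orient the left strand of each pair downward and the
right strand upward. Let $L_{jk}$ be the sum of the signs of the crossings of pair $j$ over
pair $k$.

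\begin{lemma}\label{lm-gauss}
The map $\V_\N(B)$ is multiplication by $\exp Q_L$.
\end{lemma}

\pf Put the crossings and extrema at distinct heights. Let $D$ be the flattened diagram with
only $\cZ$ at each crossing. This is the decoration of $B$ for the ribbon Hopf algebra
spanned by $1$ and $K$, with $R$-matrix $\cZ=\cZ_{21}^{-1}$ and ribbon element $1$. Its value
is unaffected by changes of crossings or framings, so $D$ evaluates to the identity.

For $w\in\E$ and a point $p$ of $D$, let the {\em mark} $w[p]$ consist of $w$ at $p$ and of $K$
on every strand to the left of $p$ at the same height. By (\ref{eq-R}), the decoration of $B$
for $\N$ arises from $D$ by inserting next to each crossing the factor
\begin{equation}\label{eq-factor}
1+\varepsilon\,\tb[p]\,\theta[q].
\end{equation}
Here $\varepsilon$ is the type of the crossing, $p$ lies on the overpass and $q$ on the
underpass. The $K$'s to the left of the crossing cancel in the product. Marks move in $D$ as
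follows.
\begin{itemize}
\item[(a)] Two marks anticommute when they pass each other in height, by the relations
of~$\N$.
\item[(b)] A mark slides unchanged through a crossing, by (\ref{eq-Z}).
\item[(c)] A mark changes sign when it slides around an extremum. Indeed, since $S(w)=-Kw$,
the decorations $w\otimes1$ and $-K\otimes w$ of the two legs are equivalent.
\item[(d)] A mark is unchanged when it passes the height of a crossing or extremum elsewhere
in $D$, since $K\otimes K$ commutes with $\cZ$ and cancels on an extremum.
\end{itemize}
As $s(p)$ also changes sign at each extremum, $s(p)w[p]$ can be slid freely along its strand,
subject only to (a). Taking one crossing at a time, slide both marks of (\ref{eq-factor}) to
the top of the diagram so that they arrive in their original order. The signs from (a) then
cancel, because all other marks are passed in pairs.

At the top we apply rule 3. On an argument $x\in\N_0$ the decorations of a pair act by
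$$K\otimes K:\ x\mapsto(-1)^{\deg x}x,\qquad w\otimes1:\ x\mapsto wx,\qquad
K\otimes w:\ x\mapsto-KxKw=-wx .$$
So for $p$ on either strand of the $k$-th pair, $s(p)w[p]$ acts on $\N_0^{\otimes n}$ as left
multiplication by $w_k$. A crossing of pair $j$ over pair $k$ with sign
$\eta=\varepsilon s(p)s(q)$ therefore contributes
$1+\eta\,\tb_j\theta_k=\exp(\eta\,\tb_j\theta_k)$. These factors commute, and their product is
$\exp Q_L$. \ep

Now let $T$ be reduced, with $n,I,O,L$ as in Section~2. Write $\N_0^A$ for the subalgebra in
the variables with indices in $A$, so that $\N_0^{\otimes g}=\N_0^I$ and
$\N_0^{\otimes h}=\N_0^O$, and put $\rho_A=\prod_{k\in A}\tb_k\theta_k$. The Berezin integral
$$\textstyle\int\;=\;\mu_0^{\otimes(n-h)}\otimes\mathrm{id}:\ \N_0^{\otimes n}\to\N_0^O$$
sends $\rho_{O^c}\,x$ to $x$ for $x\in\N_0^O$, and all monomials not of this form to zero.

\begin{propos}\label{pp-Hen}
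For a reduced tangle $T$ we have $\ \V_\N(T)\,x=i^{\,c(T)}\int x\exp Q_L$.
\end{propos}

\pf For each $k\notin I$ pull a short piece of component $k$ upward to form a cap in position
$k$. For each $k\notin O$ pull a short piece downward to form a cup in position $k$. Turn the
piece over if necessary, so that its left leg points downward. After this isotopy $T$
consists of a row of caps, a string link with matrix $L$, and a row of $c(T)$ cups. By rule 3
a cap inserts $1$, and a cup applies $\mu\circ S$, which equals $i\mu_0$ on $\N_0$. The string
link is evaluated by Lemma~\ref{lm-gauss}. \ep

\head{6. Equivalence of the Two Theories}\label{S6}

Let $\iota_{a_k}$ and $\iota_{b_k}$ be the contractions of $\ext H$ with the basis dual to the
$a_k,b_k$. The $2n$ operators $a_k\wedge$ and $\iota_{b_k}$ anticommute and have square zero.
Hence there is a unique linear map $\xi=\xi_n:\N_0^{\otimes n}\to\ext H$ with
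\begin{equation}\label{eq-xi}
\xi(1)=b_1\wedge\dots\wedge b_n,\qquad
\xi(x\theta_k)=a_k\wedge\xi(x),\qquad
\xi(x\tb_k)=\iota_{b_k}\xi(x).
\end{equation}
Up to sign it sends monomials to monomials. The image contains $a_k$ exactly if $\theta_k$ is
present, and $b_k$ exactly if $\tb_k$ is absent. So $\xi$ is an isomorphism. In the same way
we define $\xi_A:\N_0^A\to\ext H_A$, so that $\xi_I=\xi_g$ and $\xi_O=\xi_h$.

\begin{lemma}\label{lm-squares}
The three squares of (\ref{eq-diagram}) commute up to sign.
\end{lemma}

\pf By (\ref{eq-xi}), multiplication by $Q_L$ corresponds under $\xi$ to the operator
$$\delta=\sum_{j,k}L_{jk}\;a_k\wedge\iota_{b_j}.$$
This is the derivation of $\ext H$ with $\delta a_j=0$ and $\delta b_j=\sum_kL_{jk}a_k$. Thus
$\exp\delta$ is an algebra automorphism, and it agrees with $t_L$ on generators. This settles
the middle square.

For a monomial $y\in\N_0^{A^c}$ and all $x\in\N_0^A$ we have
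$$\xi(yx)=\pm\,\xi_A(x)\wedge\xi_{A^c}(y),$$
with a sign independent of $x$. Indeed, this holds for $x=1$, and both sides obey the
recursion (\ref{eq-xi}) in $x$. The case $A=I$, $y=1$ is the left square. The case $A=O$ is the
right square, because $\xi_{O^c}(y)=\pm a_{O^c}$ exactly when $y=\pm\rho_{O^c}$. \ep

\begin{propos}\label{pp-equiv}
For every admissible tangle $T:g\to h$ we have
\begin{equation}\label{eq-equiv}
\xi_h\circ\V_\N(T)=\pm\,i^{\,c(T)}\;\V^{FN}(M_T)\circ\xi_g .
\end{equation}
Consequently $\V_\N^{(2)}$ and $\V^{FN}$ are real, non-semisimple, $\Z/2$-projective functors
on $\Cob$, and $\xi$ is an isomorphism between them.
\end{propos}

\pf After $\sigma$-moves we may assume that $T$ is reduced. Then (\ref{eq-equiv}) follows from
Propositions~\ref{pp-FN} and~\ref{pp-Hen} and Lemma~\ref{lm-squares}.

For even $T$ the scalar in (\ref{eq-equiv}) is $\pm1$. Hence $\V_\N(T)$ is real, depends up to
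sign only on $M_T$, and vanishes unless $M_T$ is r.h.t. Every cobordism has an even
presentation, and even tangles are closed under stacking. So Theorems~\ref{thm-surg}
and~\ref{thm-rules} give the composition law for $\V_\N^{(2)}$, and (\ref{eq-equiv}) carries
it over to $\V^{FN}$. \ep

\head{7. The Hard-Lefschetz Action}\label{S7}

The generators $e,f$ of $\mathfrak{sl}_2(\R)$ act on $\N_0^{\otimes g}$ as the derivations
with
$$e\tb_k=\theta_k,\qquad e\theta_k=0,\qquad f\theta_k=\tb_k,\qquad f\tb_k=0 .$$
In the Hard-Lefschetz action on $H^*(J(\Sigma_g))$ they act as multiplication by the K\"ahler
form $\omega=\sum_ka_k\wedge b_k$ and as the adjoint of this operator:
$$E=\omega\wedge,\qquad F=\star\,E\,\star^{-1}=\sum_k\iota_{b_k}\iota_{a_k}.$$

\begin{lemma}\label{lm-sl2}
The map $\xi_g$ is $\SL(2,\R)$-equivariant.
\end{lemma}

\pf Both $E$ and $F$ annihilate $\xi(1)=b_1\wedge\dots\wedge b_g$, and
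$$[E,\iota_{b_k}]=a_k\wedge,\qquad[E,a_k\wedge]=0,\qquad
[F,a_k\wedge]=\iota_{b_k},\qquad[F,\iota_{b_k}]=0 .$$
These are the formulae for $e$ and $f$ with $a_k\wedge$ in place of $\theta_k$ and
$\iota_{b_k}$ in place of $\tb_k$. Induction on the degree of a monomial, using
(\ref{eq-xi}), gives $\xi e=E\xi$ and $\xi f=F\xi$. This suffices since $\SL(2,\R)$ is
connected. \ep

The orientation convention for the model surfaces does not affect the result. Reversing it
replaces $(E,F)$ by $(-E,-F)$. One then multiplies $\xi_g$ by $(-1)^{d(d-1)/2}$ in
cohomological degree $g+d$. This preserves (\ref{eq-equiv}), because every $\V^{FN}(M)$
preserves $d$.

\medskip
\noindent{\em Proof of Theorem~\ref{thm-main}:} By Proposition~\ref{pp-equiv} and
Lemma~\ref{lm-sl2} it remains to show that the maps of one of the two theories are
equivariant. As $L$ is symmetric, $Q_L$ is a linear combination of the determinants
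$\tb_j\theta_k-\theta_j\tb_k$, which are $\SL(2,\R)$-invariant. The form $\mu_0$ is invariant
too. Hence the map in Proposition~\ref{pp-Hen} is equivariant. \ep

\head{8. Examples}\label{S8}

\paragraph{A. Kerler's isomorphism.}
In genus one (\ref{eq-xi}) sends $1,\ \theta,\ \tb,\ \rho$ to $b,\ a\wedge b,\ 1,\ a$. In higher
genus the operators belonging to the $k$-th tensor factor must be moved past the images of
the earlier factors. For monomials $x^j\in\N_0$ with $d_j=\deg\xi_1(x^j)$ this gives
$$\xi_g(x^1\otimes\dots\otimes x^g)
=(-1)^{\sum_{j<k}d_j(1-d_k)}\;\xi_{\{1\}}(x^1)\wedge\dots\wedge\xi_{\{g\}}(x^g).$$
These are the table and the sign function of \cite[Section 9]{Ker}. The degrees of the two
exterior algebras differ because $\theta$ raises the cohomological degree while $\tb$ lowers
it.

\paragraph{B. Mapping classes.}
One through pair with a single twist has $L=(1)$. By Lemma~\ref{lm-gauss} it acts by $1+\rho$,
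which $\xi$ turns into $b\mapsto b+a$. Two pairs with $L_{12}=-1$ and zero framings give
$b_1\mapsto b_1-a_2$ and $b_2\mapsto b_2-a_1$. For the clasp with $L_{12}=1$,
Lemma~\ref{lm-hom} gives $a\mapsto-b$ and $b\mapsto a$. These are the generators $A_j$, $D_j$
and $S_j$ that are treated one by one in \cite{Ker}.

\paragraph{C. Closed manifolds.}
For a link $T$ with $n$ components, Proposition~\ref{pp-Hen} reads
$\V_\N(T)=i^n\int\exp Q_L=i^n\det L$. On the other side, $|\det L|$ is the number of points of
$J(M_T)$ if this group is finite, and $\det L=0$ if it is not.

\end{document}
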